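\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Smoothing and the global attractor]{Smoothing and the global attractor
for the plate equation with localized strong damping in $\R^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B41, 35B65, 35G20, 74K20}
\keywords{plate equation, localized damping, smoothing, global attractor}

\begin{abstract}
We give a short proof of the theorem of Khanmamedov and Yayla that the
semilinear plate equation in $\R^{n}$ with localized strong and weak damping
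and a nonlocal nonlinearity has a global attractor in
$H^{2}(\R^{n})\times L^{2}(\R^{n})$, which is bounded in
$H^{3}(\R^{n})\times H^{2}(\R^{n})$. We show that every solution enters the
latter space at once, although the damping coefficients are only measurable and
the strong damping may vanish in a ball. This follows from one linear resolvent
estimate, and it gives both the interior compactness and the regularity of the
attractor.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the global attractor of the plate equation
\begin{equation}\label{eq}
u_{tt}+\gamma\Delta^{2}u-\dv(\beta(x)\nabla u_{t})+\alpha(x)u_{t}+\lambda u
-f(\|\nabla u(t)\|_{L^{2}(\R^{n})})\Delta u+g(u)=h(x)
\end{equation}
in $\R^{+}\times\R^{n}$, where $\R^{+}=[0,\infty)$, with initial data
\begin{equation}\label{data}
u(0,\cdot)=u_{0},\qquad u_{t}(0,\cdot)=u_{1}.
\end{equation}
Here $\gamma>0$, $\lambda>0$, $h\in L^{2}(\R^{n})$, and the hypotheses are those
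of \cite{KY}:
\begin{gather}
\alpha,\beta\in L^{\infty}(\R^{n}),\qquad \alpha\geq0,\quad\beta\geq0
\quad\text{a.e. in }\R^{n},\label{c3}\\
\alpha\geq\alpha_{0}>0,\quad\beta\geq\beta_{0}>0
\quad\text{a.e. in }\{|x|\geq r_{0}\},\text{ for some }r_{0}>0,\label{c4}\\
\alpha+\beta>0\quad\text{a.e. in }\R^{n},\label{c5}\\
f\in C^{1}(\R^{+}),\qquad f\geq0,\label{c6}\\
g\in C^{1}(\R),\qquad|g'(s)|\leq C(1+|s|^{p-1}),\qquad p\geq1,\quad
(n-4)p\leq n,\label{c7}\\
g(s)s\geq0\quad\text{for all }s\in\R.\label{c8}
\end{gather}

We write $\|\cdot\|$ and $\|\cdot\|_{s}$ for the norms of $L^{2}=L^{2}(\R^{n})$
and $H^{s}=H^{s}(\R^{n})$, and $\langle\cdot,\cdot\rangle$ for the inner product
of $L^{2}$ and the duality which extends it. Put
\begin{gather*}
\Lambda u=\gamma\Delta^{2}u+\lambda u,\qquad
Bv=\alpha v-\dv(\beta\nabla v),\\
d(v)=\langle Bv,v\rangle=\int_{\R^{n}}\big(\alpha|v|^{2}+\beta|\nabla v|^{2}\big)dx.
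\end{gather*}
The operator $\Lambda:H^{s+4}\to H^{s}$ is an isomorphism, and for
$v,\phi\in H^{1}$
\begin{equation}\label{CS}
|\langle Bv,\phi\rangle|\leq d(v)^{1/2}d(\phi)^{1/2},\qquad
\|Bv\|_{-1}\leq Cd(v)^{1/2}.
\end{equation}
Let $\HH=H^{2}\times L^{2}$, with
$\|(u,v)\|_{\HH}^{2}=\gamma\|\Delta u\|^{2}+\lambda\|u\|^{2}+\|v\|^{2}$. For
$\theta=(u,u_{t})$, equation \eqref{eq} reads $\theta'=A\theta+\FF(\theta)$, where
\begin{gather*}
A(u,v)=(v,-\Lambda u-Bv),\qquad
D(A)=\{(u,v)\in H^{2}\times H^{2}:\Lambda u+Bv\in L^{2}\},\\
\FF(u,v)=\big(0,\ f(\|\nabla u\|)\Delta u-g(u)+h\big).
\end{gather*}
Since $B$ maps $H^{1}$ into $H^{-1}$, we have $D(A)\subset H^{3}\times H^{2}$ and
\begin{equation}\label{dom}
\|u\|_{3}+\|v\|_{2}\leq C\|A(u,v)\|_{\HH},\qquad(u,v)\in D(A).
\end{equation}
Also $\re(A\theta,\theta)_{\HH}=-d(v)$ for $\theta=(u,v)\in D(A)$, and $I-A$ is
onto by the Lax--Milgram lemma. So $A$ is closed and densely defined, and it
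generates a contraction semigroup. By \eqref{c6}--\eqref{c8} and the embedding
$H^{2}\hookrightarrow L^{2p}$, the map $\FF$ is Lipschitz on bounded subsets of
$\HH$. The energy is
\[
L(u,v)=\frac12\|(u,v)\|_{\HH}^{2}
+\frac12\int_{0}^{\|\nabla u\|^{2}}f(\sqrt{s})\,ds
+\int_{\R^{n}}G(u)\,dx-\langle h,u\rangle,
\]
where $G(s)=\int_{0}^{s}g$ satisfies $0\leq G(s)\leq C(1+|s|^{p-1})s^{2}$. It is
continuous on $\HH$, bounded on bounded sets, and
$L(\theta)\geq\frac14\|\theta\|_{\HH}^{2}-\lambda^{-1}\|h\|^{2}$. Hence the
textbook theory of Lipschitz perturbations (\cite[Section 4.3]{CH},
\cite[Section 6.1]{P}), with $L$ providing the a priori bound, gives the
following statement.

\begin{theorem}\label{wp}
Let \eqref{c3} and \eqref{c6}--\eqref{c8} hold. For each
$\theta_{0}=(u_{0},u_{1})\in\HH$, the problem \eqref{eq}--\eqref{data} has a
unique weak (mild) solution $\theta(t)=S(t)\theta_{0}$ in $C(\R^{+};\HH)$, and
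$L(\theta(t))$ is nonincreasing. For each bounded set $\BB\subset\HH$ there is
$C$ such that
\begin{equation}\label{lip}
\|S(t)\theta_{0}\|_{\HH}\leq C,\qquad
\|S(t)\theta_{0}-S(t)\tilde\theta_{0}\|_{\HH}
\leq e^{Ct}\|\theta_{0}-\tilde\theta_{0}\|_{\HH}
\end{equation}
for all $t\geq0$ and $\theta_{0},\tilde\theta_{0}\in\BB$. If $\theta_{0}\in D(A)$,
the solution is strong, that is,
$\theta\in C^{1}(\R^{+};\HH)\cap C(\R^{+};D(A))$, and
\begin{equation}\label{energy}
\frac{d}{dt}L(\theta(t))=-d(u_{t}(t)).
\end{equation}
\end{theorem}

Attractors for plate equations in unbounded domains were obtained in
\cite{K1,K2} for weak damping and a local nonlinearity, and in \cite{AKS,KS} for
nonlocal nonlinearities, when the weak damping coefficient is positive almost
everywhere. Khanmamedov and Yayla \cite{KY} allowed each of $\alpha$ and $\beta$
to vanish on a set of positive measure. They treat \eqref{eq} as a hyperbolic
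problem. Interior compactness is obtained by a compensated compactness argument,
with iterated limits and a separate lemma for each nonlinearity. The tail
estimate requires an approximation of the nonlocal coefficient. Regularity is
proved afterwards, by a further multiplier argument for difference quotients,
in which the compactness of the attractor is needed to handle the critical
growth of $g$. We know of no other proof of their theorem.

On the linear side, strong damping of this order is known to be regularizing.
When it acts everywhere, the semigroup is analytic \cite{CT}. For localized
damping in bounded domains, decay of the resolvent along the imaginary axis was
proved by Caggio and Dell'Oro \cite{CD} for a beam, with $\beta$ the indicator
of an interval. Ammari, Hassine and Tebou \cite{AHT}, extending a result for a
single plate quoted there, proved it for coupled plates with a coefficient
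$\beta\in C^{2}$ such that $|\nabla\beta|^{4}\leq C\beta^{3}$ and
$|\nabla^{2}\beta|^{2}\leq C\beta$. These results do not apply under
\eqref{c3}--\eqref{c4}.

We show that the resolvent decays without any regularity of $\beta$, thanks to an
elementary interpolation inequality with an arbitrary bounded weight. It follows
that $S(t)$ maps bounded sets of $\HH$ to bounded sets of $H^{3}\times H^{2}$ for
every $t>0$. The only property of $\FF$ used in this step is that it is Lipschitz
on bounded sets. Interior compactness and regularity are then immediate, and the
tail estimate has to be proved only for regular solutions. In this way we obtain
the main theorem of \cite{KY}, with the smoothing property added.

\begin{theorem}\label{main}
Let \eqref{c3}--\eqref{c8} hold. Then $\{S(t)\}_{t\geq0}$ has a global attractor
$\mathcal{A}$ in $H^{2}\times L^{2}$. It coincides with the unstable manifold
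$\mathcal{M}^{u}(\mathcal{N})$ of the set $\mathcal{N}$ of stationary points, and
it is bounded in $H^{3}\times H^{2}$. Moreover, for every $t>0$, $S(t)$ maps
bounded subsets of $H^{2}\times L^{2}$ to bounded subsets of $H^{3}\times H^{2}$.
\end{theorem}

Here $\mathcal{M}^{u}(\mathcal{N})$ is the union of the full trajectories whose
distance to $\mathcal{N}$ tends to zero as $t\to-\infty$.

Several ingredients come from earlier work. The resolvent estimate follows the
scheme of \cite{CD,AHT}: one interpolates in the damped region and propagates the
gain by the classical Rellich--Morawetz multiplier, which is also used in
\cite{KY}. Tail estimates go back to \cite{W}. Our tail functional, and the idea
of controlling the variation of the nonlocal coefficient by the dissipation, are
taken from \cite{KY} (see also \cite{KS}), as is the final appeal to the theory
of gradient systems. We have not found Lemma \ref{interp}, or Lemma \ref{resol}
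for measurable $\beta$, in the literature. No lemma of \cite{KY} is used.

The paper is arranged as follows. Section 2 opens with the interpolation
inequality and the resolvent estimate, from which we derive the smoothing
property. We then prove the tail estimate and the existence of the attractor.
Its regularity is read off in Section 3.

\section{Existence of the global attractor}

We need two linear lemmas, in which functions may be complex valued. The first
is a quantitative form of the fact that $\nabla w=0$ a.e. on $\{w=0\}$.

\begin{lemma}\label{interp}
Let $0\leq\rho\in L^{\infty}(\R^{n})$. For all $w\in H^{2}$ and $\varepsilon>0$,
\[
\int_{\R^{n}}\rho|\nabla w|^{2}dx\leq
4\varepsilon\|\rho\|_{L^{\infty}}\|\nabla w\|\,\|\nabla^{2}w\|
+\frac{n}{\varepsilon^{2}}\int_{\R^{n}}\rho|w|^{2}dx.
\]
\end{lemma}

\begin{proof}
By density, and by separating real and imaginary parts, we may take a real
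$w\in C_{0}^{\infty}(\R^{n})$. Let
$P(s,q)=q^{2}\arctan\frac{s}{\varepsilon q}$ for $q\neq0$, and $P(s,0)=0$. For
$q\neq0$,
\[
P_{s}=\frac{\varepsilon q^{3}}{s^{2}+\varepsilon^{2}q^{2}},\qquad
P_{q}=2q\arctan\frac{s}{\varepsilon q}
-\frac{\varepsilon sq^{2}}{s^{2}+\varepsilon^{2}q^{2}}.
\]
Thus $|P_{s}|\leq|q|/\varepsilon$ and $|P_{q}|\leq4|q|$, so that
$P\in C^{1}(\R^{2})$. Moreover,
\[
qP_{s}\geq0,\qquad q^{2}\leq\varepsilon qP_{s}+\varepsilon^{-2}s^{2}.
\]
Take $(s,q)=(w,w_{x_{j}})$. The integral of $\partial_{x_{j}}P(w,w_{x_{j}})$ over
$\R^{n}$ vanishes, whence
\[
\int_{\R^{n}}qP_{s}\,dx=-\int_{\R^{n}}P_{q}\,w_{x_{j}x_{j}}\,dx
\leq4\|w_{x_{j}}\|\,\|w_{x_{j}x_{j}}\|.
\]
Therefore
\[
\int_{\R^{n}}\rho\,w_{x_{j}}^{2}\,dx\leq
4\varepsilon\|\rho\|_{L^{\infty}}\|w_{x_{j}}\|\,\|w_{x_{j}x_{j}}\|
+\varepsilon^{-2}\int_{\R^{n}}\rho\,w^{2}dx,
\]
and it remains to sum over $j$.
\end{proof}

In the second lemma any positive exponent would serve, and we do not try to
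optimize it.

\begin{lemma}\label{resol}
Let \eqref{c3} and \eqref{c4} hold. There is $C$ such that, for all $\mu\in\R$
and $\theta\in D(A)$,
\begin{equation}\label{res}
(1+|\mu|)^{1/12}\|\theta\|_{\HH}\leq
C\big(\|(i\mu-A)\theta\|_{\HH}+\|\theta\|_{\HH}\big).
\end{equation}
\end{lemma}

\begin{proof}
The case $|\mu|\leq1$ is trivial. By conjugation and homogeneity, we may assume
that $\mu\geq1$ and that $\theta=(u,v)$ has norm $1$. Put $(y,z)=(i\mu-A)\theta$,
that is,
\begin{equation}\label{sys}
i\mu u=v+y,\qquad i\mu v+\Lambda u+Bv=z,
\end{equation}
and let $K=1+\|(y,z)\|_{\HH}$. We must show that $\mu^{1/12}\leq CK$.

We have $d(v)=\re((y,z),\theta)_{\HH}\leq K$, so $\|Bv\|_{-1}\leq CK$ by
\eqref{CS}. The two equations in \eqref{sys} then give
\[
\|u\|+\|\sqrt{\beta}\,\nabla u\|\leq CK\mu^{-1},\qquad
\|v\|_{-2}\leq CK\mu^{-1}.
\]
Interpolating with $\|u\|_{2}+\|v\|\leq C$, and using the second equation once
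more, we get
\[
\|u\|_{1}+\|v\|_{-1}\leq CK\mu^{-1/2},\qquad
\|u\|_{3}\leq C\|z-Bv-i\mu v\|_{-1}\leq CK\mu^{1/2}.
\]
Lemma \ref{interp}, applied to each $u_{x_{j}}$ with $\rho=\beta$ and
$\varepsilon=\mu^{-5/6}$, yields
\[
\|\sqrt{\beta}\,\nabla^{2}u\|^{2}\leq
C\big(\varepsilon K\mu^{1/2}+\varepsilon^{-2}K^{2}\mu^{-2}\big)
\leq CK^{2}\mu^{-1/3}.
\]
Altogether,
\begin{equation}\label{small}
N:=\|u\|_{1}+\|v\|_{-1}+\|\sqrt{\beta}\,\nabla^{2}u\|\leq CK\mu^{-1/6}.
\end{equation}

Now fix $m\in C_{0}^{\infty}(\R^{n};\R^{n})$ with $m(x)=x$ for $|x|\leq r_{0}$,
and let
\[
M\phi=m\cdot\nabla\phi+\big(\tfrac12\dv m-1\big)\phi .
\]
Integration by parts gives $\re\langle\phi,M\phi\rangle=-\|\phi\|^{2}$ for
$\phi\in H^{1}$. By the Leibniz rule,
\[
\Delta Mu=M\Delta u+2\Delta u+Q,\qquad
Q=2\sum_{j,k}(\partial_{x_{j}}m_{k}-\delta_{jk})u_{x_{j}x_{k}}
+O(|\nabla u|+|u|).
\]
The coefficients in the sum are bounded and vanish for $|x|<r_{0}$, so
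$\|Q\|\leq CN$ by \eqref{c4}. Since $u\in H^{3}$ and $i\mu u=v+y$, we obtain
\begin{align*}
\re\langle\Lambda u,Mu\rangle
&=\gamma\|\Delta u\|^{2}-\lambda\|u\|^{2}+\gamma\re\langle\Delta u,Q\rangle,\\
\re\langle i\mu v,Mu\rangle
&=-\re\langle v,M(v+y)\rangle=\|v\|^{2}-\re\langle v,My\rangle.
\end{align*}
Hence, testing the second equation of \eqref{sys} with $Mu\in H^{2}$,
\[
1=\|\theta\|_{\HH}^{2}=2\lambda\|u\|^{2}
+\re\big(\langle z,Mu\rangle+\langle v,My\rangle-\langle Bv,Mu\rangle
-\gamma\langle\Delta u,Q\rangle\big).
\]
Every term on the right is at most $CKN$. Indeed,
$\|u\|+\|Mu\|+d(Mu)^{1/2}+\|Q\|\leq CN$, while
$|\langle v,My\rangle|\leq C\|v\|_{-1}\|y\|_{2}$, and \eqref{CS} applies to the
term with $B$. By \eqref{small}, $1\leq CK^{2}\mu^{-1/6}$, as required.
\end{proof}

We can now prove the smoothing property, which contains the compactness in
bounded regions.

\begin{theorem}\label{smooth}
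Let \eqref{c3}, \eqref{c4} and \eqref{c6}--\eqref{c8} hold, let $\BB\subset\HH$ be
bounded and let $\tau>0$. Then $\bigcup_{t\geq\tau}S(t)\BB$ is contained in $D(A)$
and is bounded in $H^{3}\times H^{2}$.
\end{theorem}

\begin{proof}
Since $\bigcup_{t\geq0}S(t)\BB$ is bounded, it suffices by \eqref{dom} to show,
for a ball $\BB$, that $S(\tau)\BB$ lies in a set of the form
$\{\theta\in D(A):\|A\theta\|_{\HH}\leq C\}$. Such a set is closed in $\HH$,
because $A$ is a closed operator in a Hilbert space. By density and \eqref{lip},
we need therefore only consider the strong solutions $\theta(t)=S(t)\theta_{0}$
with $\theta_{0}\in\BB\cap D(A)$. All bounds below are uniform in such
$\theta_{0}$.

We claim that, for $s=0,\frac1{12},\frac2{12},\dots,1$,
\begin{equation}\label{boot}
\|\theta\|_{H^{s}(I;\HH)}\leq C_{I}\qquad
\text{for every open interval }I\Subset(0,\tau).
\end{equation}
For $s=0$ this follows from \eqref{lip}. Suppose that it holds for some $s<1$.
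Recall that for $0<s<1$ the space $H^{s}(I;\HH)$ is defined by the seminorm
\[
\Big(\int_{I}\int_{I}
\frac{\|\theta(t)-\theta(t')\|_{\HH}^{2}}{|t-t'|^{1+2s}}\,dt\,dt'\Big)^{1/2}.
\]
As $\FF$ is Lipschitz on bounded sets, $\FF(\theta)$ also satisfies \eqref{boot}.
Given $I$, choose $\chi\in C_{0}^{\infty}(0,\tau)$ with $\chi=1$ on $I$. Then
\[
W=\chi\theta\qquad\text{and}\qquad R=W'-AW=\chi'\theta+\chi\FF(\theta)
\]
are bounded in $H^{s}(\R;\HH)$. Since $W$ is continuous with values in $D(A)$ and
has compact support, its Fourier transform in time satisfies
$\widehat W(\mu)\in D(A)$ and $(i\mu-A)\widehat W(\mu)=\widehat R(\mu)$. Apply
\eqref{res} to $\widehat W(\mu)$, multiply by $(1+|\mu|)^{s}$ and take the $L^{2}$
norm in $\mu$. By Plancherel's theorem,
\[
\|W\|_{H^{s+1/12}(\R;\HH)}\leq
C\big(\|R\|_{H^{s}(\R;\HH)}+\|W\|_{H^{s}(\R;\HH)}\big).
\]
This is \eqref{boot} with $s+\frac1{12}$ in place of $s$, and the claim follows.

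By \eqref{boot} with $s=1$, there is $t_{0}\in(\tau/3,2\tau/3)$ with
$\|\theta'(t_{0})\|_{\HH}\leq C$. Apply \eqref{lip} to the initial data
$\theta(t_{0}+\sigma)$ and $\theta(t_{0})$, divide by $\sigma$ and let
$\sigma\downarrow0$. We get $\|\theta'(\tau)\|_{\HH}\leq C$, and so
$A\theta(\tau)=\theta'(\tau)-\FF(\theta(\tau))$ is bounded in $\HH$.
\end{proof}

The tail estimate requires one more consequence of Lemma \ref{interp}. This is
the only point at which \eqref{c5} enters.

\begin{lemma}\label{coer}
Let \eqref{c3}--\eqref{c5} hold. For every $\varepsilon>0$ there is
$C_{\varepsilon}$ such that
\[
\|\nabla v\|^{2}\leq\varepsilon\|v\|_{2}^{2}+C_{\varepsilon}d(v),\qquad v\in H^{2}.
\]
\end{lemma}

\begin{proof}
For $0<\kappa\leq\alpha_{0}$ let
$E_{\kappa}=\{x:|x|<r_{0},\ \alpha(x)+\beta(x)<\kappa\}$. Then
$\alpha+\beta\geq\kappa$ a.e. outside $E_{\kappa}$, and $|E_{\kappa}|\to0$ as
$\kappa\to0$ by \eqref{c5}. Fix $q>2$ with $H^{1}\hookrightarrow L^{q}$.
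H\"older's inequality and Lemma \ref{interp} with $\rho=\alpha$ give, for every
$\sigma>0$,
\begin{align*}
\|\nabla v\|^{2}
&\leq C|E_{\kappa}|^{1-2/q}\|v\|_{2}^{2}
+\kappa^{-1}\int_{\R^{n}}(\alpha+\beta)|\nabla v|^{2}dx\\
&\leq C\big(|E_{\kappa}|^{1-2/q}+\sigma\kappa^{-1}\big)\|v\|_{2}^{2}
+\kappa^{-1}(1+n\sigma^{-2})\,d(v).
\end{align*}
Choose first $\kappa$ and then $\sigma$ small.
\end{proof}

\begin{remark}
Lemma \ref{coer} takes the place of \cite[Lemma 2.3]{KY}, where
$\|\nabla u\|^{2}$ is approximated by $\int(\psi+\varphi)|\nabla u|^{2}dx$, with
$0\leq\psi\leq C\beta$ and with $\varphi$ continuous and supported where $\alpha$
is bounded away from zero. That approximation is not available for all
coefficients allowed by \eqref{c3}--\eqref{c5}. If, for $|x|<r_{0}$,
$\alpha=1-\beta$ is the indicator of a compact nowhere dense set of positive
measure, then both $\psi$ and $\varphi$ vanish a.e. on this set. Lemma \ref{coer}
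covers such coefficients.
\end{remark}

Fix $\eta\in C^{\infty}(\R^{n})$ with $0\leq\eta\leq1$, $\eta=0$ for $|x|\leq1$ and
$\eta=1$ for $|x|\geq2$. Put $\eta_{r}(x)=\eta(x/r)$ and
$\omega_{r}=r^{-1}+\|\eta_{r}h\|$, so that $\omega_{r}\to0$ as $r\to\infty$.

\begin{theorem}\label{tail}
Let \eqref{c3}--\eqref{c8} hold and let $\BB\subset\HH$ be bounded. There are
$c,C>0$ such that
\[
\|\eta_{r}S(t)\theta_{0}\|_{\HH}^{2}\leq C(e^{-ct}+\omega_{r})
\]
for all $\theta_{0}\in\BB$, $t\geq1$ and $r\geq\max\{1,r_{0}\}$.
\end{theorem}

\begin{proof}
Let $(u,u_{t})=S(t)\theta_{0}$. The constants below do not depend on
$\theta_{0}$, $t$ or $r$. By Theorem \ref{smooth} and \eqref{energy}, the solution
is strong for $t\geq1$, and
\begin{equation}\label{bounds}
\sup_{t\geq1}\big(\|u(t)\|_{3}+\|u_{t}(t)\|_{2}\big)
+\int_{1}^{\infty}d(u_{t})\,dt\leq C.
\end{equation}
The function $a(t)=f(\|\nabla u(t)\|)$ is nonnegative, bounded and Lipschitz, with
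$|a'|\leq C\|\nabla u_{t}\|$ a.e. By Lemma \ref{coer}, \eqref{bounds} and Young's
inequality, for every $\varepsilon>0$,
\begin{equation}\label{slow}
|a'|\leq\varepsilon+C_{\varepsilon}d(u_{t})\qquad\text{a.e. in }(1,\infty).
\end{equation}

The function $w=\eta_{r}u$ solves
\begin{equation}\label{weq}
w_{tt}+\Lambda w+Bw_{t}-a\Delta w+\eta_{r}g(u)=R,
\end{equation}
where
\[
R=\eta_{r}h+\gamma[\Delta^{2},\eta_{r}]u-a[\Delta,\eta_{r}]u
-\beta\nabla\eta_{r}\cdot\nabla u_{t}-\dv(\beta u_{t}\nabla\eta_{r}).
\]
The derivatives of $\eta_{r}$ of orders $1$ to $4$ are $O(1/r)$, so
$\|R\|_{-1}\leq C\omega_{r}$ by \eqref{bounds}. Let
$\delta=\frac12\min\{\alpha_{0},\sqrt{\lambda}\}$, $E=\|(w,w_{t})\|_{\HH}^{2}$ and
\[
\Phi=\frac12E+\frac a2\|\nabla w\|^{2}+\int_{\R^{n}}\eta_{r}^{2}G(u)\,dx
+\delta\langle w_{t},w\rangle+\frac{\delta}{2}d(w).
\]
We have $\delta|\langle w_{t},w\rangle|\leq\frac14E$ and
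\[
0\leq\int_{\R^{n}}\eta_{r}^{2}G(u)\,dx\leq
C\big(\|w\|^{2}+\|u\|_{L^{2p}}^{p-1}\|w\|_{L^{2p}}\|w\|\big)\leq CE.
\]
Hence $\frac14E\leq\Phi\leq CE$. Testing \eqref{weq} with $w_{t}+\delta w$ gives
\begin{multline*}
\Phi'+d(w_{t})-\delta\|w_{t}\|^{2}+\delta\langle\Lambda w,w\rangle
+\delta a\|\nabla w\|^{2}+\delta\int_{\R^{n}}\eta_{r}^{2}g(u)u\,dx\\
=\frac{a'}{2}\|\nabla w\|^{2}+\langle R,w_{t}+\delta w\rangle.
\end{multline*}
Since $w$ vanishes for $|x|\leq r_{0}$, we have
$d(w_{t})\geq2\delta\|w_{t}\|^{2}$. By \eqref{c6} and \eqref{c8}, the left side is
thus at least $\Phi'+\delta E$. By \eqref{bounds}, the right side is at most
$C|a'|E+C\omega_{r}$. Taking $\varepsilon$ small in \eqref{slow}, we arrive at
\[
\Phi'+\big(c-Cd(u_{t})\big)\Phi\leq C\omega_{r}\qquad\text{a.e. in }(1,\infty),
\]
with some $c>0$. As $\Phi(1)\leq C$ and $\int_{1}^{\infty}d(u_{t})\,dt\leq C$,
Gronwall's lemma gives $\Phi(t)\leq C(e^{-ct}+\omega_{r})$.
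\end{proof}

The existence of the attractor now follows in the usual way.

\begin{theorem}\label{exist}
Let \eqref{c3}--\eqref{c8} hold. Then $\{S(t)\}_{t\geq0}$ has a global attractor
$\mathcal{A}$ in $\HH$, and $\mathcal{A}=\mathcal{M}^{u}(\mathcal{N})$.
\end{theorem}

\begin{proof}
We use the standard theorem on gradient systems \cite[Corollary 7.5.7]{CL}. By
this theorem, a continuous semigroup on $\HH$ has a compact global attractor,
equal to $\mathcal{M}^{u}(\mathcal{N})$, if the following conditions hold.
\begin{enumerate}
\item[(i)] The sequence $S(t_{k})\theta_{k}$ is relatively compact whenever
$\theta_{k}$ is bounded and $t_{k}\to\infty$. (This implies the asymptotic
smoothness assumed in \cite{CL}.)
\item[(ii)] There is a continuous function $L$, bounded above on bounded sets and
with bounded sublevel sets, which is nonincreasing along every trajectory and is
constant only along stationary ones.
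\item[(iii)] The set $\mathcal{N}$ is bounded.
\end{enumerate}

For (i), we may assume that $t_{k}\geq1$. For each large $r$, the sequence
$(1-\eta_{r})S(t_{k})\theta_{k}$ is relatively compact in $\HH$, by Theorem
\ref{smooth} and Rellich's theorem. By Theorem \ref{tail},
$\limsup_{k}\|\eta_{r}S(t_{k})\theta_{k}\|_{\HH}^{2}\leq C\omega_{r}$. Since
$\omega_{r}\to0$, the sequence $S(t_{k})\theta_{k}$ is totally bounded.

For (ii), take the energy $L$. Only the last property remains to be checked.
Suppose that $L$ is constant along a trajectory. For $t>0$ the solution is strong
by Theorem \ref{smooth}, so $d(u_{t})=0$ by \eqref{energy}. Lemma \ref{coer} gives
$\nabla u_{t}=0$, and hence $u_{t}=0$, because $u_{t}\in L^{2}(\R^{n})$. By
continuity at $t=0$, the trajectory is stationary.

For (iii), a stationary point has the form $(u,0)$ with
$\Lambda u-f(\|\nabla u\|)\Delta u+g(u)=h$. Testing with $u$ and using \eqref{c6}
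and \eqref{c8}, we find $\|(u,0)\|_{\HH}^{2}\leq\|h\|\,\|u\|$, so that
$\|(u,0)\|_{\HH}\leq\lambda^{-1/2}\|h\|$.
\end{proof}

\section{Regularity of the global attractor}

No further estimate is needed for the regularity.

\begin{theorem}\label{reg}
Let \eqref{c3}--\eqref{c8} hold. Then $\mathcal{A}$ is a bounded subset of
$H^{3}\times H^{2}$.
\end{theorem}

\begin{proof}
The attractor is bounded in $\HH$ and satisfies $\mathcal{A}=S(1)\mathcal{A}$, so
Theorem \ref{smooth} applies.
\end{proof}

Theorems \ref{smooth}, \ref{exist} and \ref{reg} together prove Theorem
\ref{main}.

\end{document}
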